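\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize, nameinlink, noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\copt}{\Cc^{\infty}}
\newcommand{\D}{\mathcal{D}}

\title{Beating the Factor of Two for Online Scheduling\\ with Delivery Times on Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online scheduling with delivery times, jobs arrive over time and each must be processed without interruption on one of $m$ identical machines. A processed job then needs an additional delivery time, during which it occupies no machine. The goal is to minimize the time at which the last job is delivered. Hall and Shmoys~\cite{HS89} showed in 1989 that list scheduling is $2$-competitive. On one machine the optimal competitive ratio is the golden ratio $\varphi\approx1.618$~\cite{HV00}, and this ratio is also achievable on two machines~\cite{LL15}. Whether $2$ can be beaten on three or more machines has, to our knowledge, remained open.

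In this paper we answer this question by giving a deterministic algorithm with competitive ratio $\frac{3+\sqrt{17}}{4}<1.781$ for every number of machines. The algorithm adapts an idea that Jeang and Podolskii~\cite{JP26} used for the One-Fast-Many-Slow problem: a job may not start before an absolute time determined by its own size. We combine this rule with a second clock, which counts the work already done and tells the algorithm when to commit to an offline schedule. Our analysis of the algorithm is tight, and a variant that loses an arbitrarily small constant runs in polynomial time.
\end{abstract}

\newpage

\section{Introduction}

An online algorithm has to act before it has seen all of its input. The usual measure of its quality is the \textit{competitive ratio}, the worst-case ratio between its cost and the cost of the best solution chosen in hindsight. In non-preemptive scheduling the main difficulty is that a started job cannot be taken back, however pressing the next arrival turns out to be.

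A classical problem in which this difficulty appears is scheduling with \textit{delivery times}~\cite{Potts80}. After a job leaves its machine it must still be shipped, cooled, or otherwise finished. This takes a known amount of time and uses no machine, and we want the last job to be delivered as early as possible. The problem is written $P\,|\,r_j,q_j\,|\,C_{\max}$, and it is the standard way to study approximations for maximum lateness, with a long delivery time playing the role of an early due date. In the online version a job is revealed only when it is released. The following bounds are known for deterministic algorithms:

\begin{itemize}
    \item \textbf{One machine:} Hoogeveen and Vestjens~\cite{HV00} proved that the optimal competitive ratio is $\varphi=\frac{1+\sqrt5}{2}\approx1.618$.
    \item \textbf{Two machines:} Liu and Lu~\cite{LL15} gave a $\varphi$-competitive algorithm.
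    \item \textbf{Any number of machines:} Hall and Shmoys~\cite{HS89} showed that list scheduling is $2$-competitive, and Vestjens~\cite{Vestjens97} gave a lower bound of $3/2$ for parallel machines.
\end{itemize}

The bound of $2$ has a short explanation. In a list schedule a job waits only while every machine is busy, and this cannot last longer than the optimal value. It is also the best one can do without idling on purpose: release $m$ unit jobs with no delivery time and, just after they start, a tiny job with delivery time $1$. We are not aware of any better upper bound for any $m\ge3$. This leaves the question of whether deliberate idling can beat $2$ on an arbitrary number of machines.

\paragraph*{Results.}

We answer this question affirmatively. We give a deterministic algorithm whose competitive ratio is exactly $\frac{3+\sqrt{17}}{4}\approx1.7808$ for every $m$. The algorithm solves the offline problem as a subroutine. If an approximation scheme is used instead, it runs in polynomial time and its ratio grows by an arbitrarily small constant. The best guarantee that holds for all $m$ therefore lies in $[1.618,1.781]$, where previously it was only known to lie in $[1.618,2]$. We do not determine its exact value, and for $m\le2$ the algorithms of~\cite{HV00,LL15} remain better than ours.

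\paragraph*{Techniques.}

Our starting point is the eligibility rule of Jeang and Podolskii~\cite{JP26}. In the One-Fast-Many-Slow problem of Sheffield and Westover~\cite{SW25}, they keep a task with fast runtime $f$ off the fast machine until time $f/\varphi$, no matter when it arrived. Such a rule causes delay only near the beginning of the schedule. A related waiting rule for long jobs appears earlier in~\cite{HV00}. We keep a job with processing time $p$ and delivery time $q$ off all machines until time $\beta p-q$, where $\beta\approx0.281$. If a job is long enough to block a machine for a harmful amount of time, then by the time it is eligible, every job that precedes it on its machine in an optimal schedule has been released.

On many machines it is not enough to control blocking, because the waiting jobs must also be packed well. An optimal offline schedule tells us how to pack them, but a new arrival can change that schedule completely. We deal with this by tracking the average amount of work done per machine. Once this amount is a fixed fraction of the optimal value, any job that arrives later is safe in every order, by a volume argument. Until then we essentially run the shortest eligible job. When enough work has been done, we match our machines to those of an optimal schedule and copy it for the jobs that are still at risk. The main technical step is to show that the earlier commitments always leave room for this plan. If the optimal value later grows so much that the plan must be abandoned, the old jobs have become harmless. This last observation parallels the way~\cite{JP26} splits the input at the time when the optimum is known up to a factor of $\varphi$.

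Our other ingredients are standard. Replaying offline schedules online goes back to Shmoys, Wein and Williamson~\cite{SWW95}. Pairing a volume argument with the fact that two jobs longer than half the optimum cannot share a machine is common in work on online makespan~\cite{CV97,HKTWZ18}.

\paragraph*{Other related works.}

Offline, the problem is strongly NP-hard but has polynomial-time approximation schemes~\cite{HS89,Mastrolilli03}. On a single machine, the online ratio $\varphi$ can be improved by randomization~\cite{Seiden99}, and it drops to $3/2$ if jobs may be restarted~\cite{AHV00}. Woeginger~\cite{Woeginger94} showed that $2$ is optimal in a different online model, which has no release times and presents the jobs one at a time.

When all delivery times are zero, we obtain online makespan minimization with release times. There, running the longest available job is $3/2$-competitive~\cite{CV97}. Better ratios have been obtained for two machines~\cite{NS01}, for every fixed number of machines~\cite{WYZ23}, and with restarts~\cite{HKTWZ18}.

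\paragraph*{Outline.}

\cref{sec:prelims} defines the problem and our notation. \cref{sec:scheduler} describes the algorithm, establishes its basic properties, and bounds its competitive ratio. \cref{sec:further} gives the polynomial-time variant and shows that the analysis is tight.

\section{Preliminaries}
\label{sec:prelims}

\subsection{The Problem}

There are $m\ge1$ identical machines and a finite set of jobs. Job $j$ is a triple $(r_j,p_j,q_j)$, consisting of a release time $r_j\ge0$, a processing time $p_j>0$, and a delivery time $q_j\ge0$. We write
\[
    a_j=p_j+q_j .
\]
A schedule gives each job a machine and a start time $s_j\ge r_j$. The job occupies that machine during $[s_j,s_j+p_j)$, and a machine holds at most one job at a time. A machine that holds no job is \textit{free}. Job $j$ is delivered at time $s_j+a_j$, and the \textit{value} of the schedule is $\max_j(s_j+a_j)$.

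An online algorithm learns of job $j$, including $p_j$ and $q_j$, at time $r_j$. It may leave jobs waiting, but it can neither interrupt nor restart a job. It is \textit{$\rho$-competitive} if on every instance the value of its schedule is at most $\rho$ times the optimal value. Words such as ``longer'' and ``shortest'' always refer to processing times.

\subsection{Notation}

Following~\cite{JP26}, let $\OPT(t)$ be an optimal offline schedule for the jobs with $r_j\le t$, and let $\Cc^t$ be its value, which is $0$ if there are no such jobs. We write $\copt$ for the optimal value of the whole instance. An online algorithm can compute $\OPT(t)$ at time $t$. Our analysis uses only the following two properties.

\begin{enumerate}
    \item[(P1)] $\Cc^t$ is a nondecreasing, right-continuous step function that changes only at release times.
    \item[(P2)] $\OPT(t)$ is a schedule of the jobs released by time $t$, and its value is at most $\Cc^t$.
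\end{enumerate}

By (P2), $r_j+a_j\le\Cc^t$ whenever $r_j\le t$, and the jobs released by time $t$ have total processing time at most $m\Cc^t$.

From now on, $s_j$ denotes the start time of $j$ in the online schedule. Let $U(t)$ be the total amount of processing that the online algorithm has done during $[0,t]$, divided by $m$, and let $I(t)=t-U(t)$. Thus $U$ and $I$ are the average busy time and the average idle time of a machine. Both are continuous and nondecreasing, and
\begin{equation}
    U(t)\le t,\qquad U(t)\le\Cc^t .
    \label{eq:volume}
\end{equation}

Finally, we fix the constants
\[
    \alpha=\frac{\sqrt{17}-1}{4}\approx0.7808,\qquad
    \beta=\alpha-\frac12\approx0.2808,\qquad
    \rho=1+\alpha=\frac{3+\sqrt{17}}{4}.
\]
Since $\alpha^2+\alpha/2=1$, they satisfy
\begin{equation}
    \frac1\alpha=\alpha+\frac12=1+\beta,\qquad
    \alpha\beta=1-\alpha,\qquad
    \rho=\frac1\alpha+\frac12 .
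    \label{eq:constants}
\end{equation}
We also use the inequalities $\alpha^2>\frac12$ and $2\beta<\alpha$.

\section{A scheduler for any number of machines}
\label{sec:scheduler}

\subsection{A $\rho$-Competitive Scheduler}

We define the \textit{eligibility time} of job $j$ to be
\begin{equation}
    e_j=\max(r_j,\ \beta p_j-q_j).
    \label{eq:eligible}
\end{equation}
We call $j$ \textit{deferred} if $e_j>r_j$. A job is \textit{ready} from time $e_j$ until it is started. Our scheduler $\D$ starts only ready jobs. It alternates between a \textit{greedy} mode and a \textit{planned} mode, and in the planned mode each machine has a queue of jobs.

\paragraph{Algorithm $\D$:} Initially $\D$ is in planned mode and all queues are empty. At every time $t$, after recording the jobs released at $t$, it performs the following two steps.

\begin{enumerate}
    \item Update the mode.
    \begin{enumerate}
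        \item If the mode is planned and $U(t)<\alpha\beta\Cc^t$, discard the queues and switch to greedy mode.
        \item If the mode is greedy and $U(t)\ge\beta\Cc^t$, build the queues as described below and switch to planned mode.
    \end{enumerate}
    \item As long as some machine is free and some job is ready, start a job on that machine.
    \begin{enumerate}
        \item In greedy mode, let $u$ be a shortest ready job and $v$ a longest ready job. If both $p_v>\alpha\Cc^t$ and $t+p_u>\alpha\Cc^t$, start $v$. Otherwise start $u$.
        \item In planned mode, start the first job in the machine's queue. If that queue is empty, start any ready job. In either case, delete the started job from any queue that contains it.
    \end{enumerate}
\end{enumerate}

\paragraph{Building the queues:} Suppose that $\D$ switches to planned mode at time $T$. We use the following terms, all relative to $T$.

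\begin{itemize}
    \item A job $j$ is \textit{pending} if it is released by time $T$ and was not started before $T$.
    \item A job $j$ is \textit{urgent} if it is pending and $I(T)+a_j>\alpha\Cc^T$.
    \item A job $j$ is \textit{big} if it is released by time $T$ and $p_j>\Cc^T/2$.
    \item A machine of $\D$ is \textit{blocked} by a big job $i$ if it runs $i$ and $s_i<T<s_i+p_i$.
\end{itemize}

The scheduler pairs each blocked machine with the machine of $\OPT(T)$ that holds the job blocking it. No machine of $\OPT(T)$ holds two big jobs, so different blocked machines get different partners. The remaining machines of $\D$ are paired one-to-one with the remaining machines of $\OPT(T)$ in an arbitrary way. The queue of a machine consists of the urgent jobs on its partner, in the order in which $\OPT(T)$ runs them.

\medskip

Every pending job $j$ is ready at time $T$, because $T\ge U(T)\ge\beta\Cc^T\ge\beta p_j$. Hence the queues contain only ready jobs, and $\D$ never leaves a machine free while a job is ready. In particular, every job is eventually started.

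The modes divide time into half-open intervals, which we call greedy and planned \textit{phases}. Throughout a greedy phase we have $U(t)<\beta\Cc^t$, and throughout a planned phase we have $U(t)\ge\alpha\beta\Cc^t$. By (P1), a greedy phase can begin only at a release time, so there are finitely many phases. The first release always begins a greedy phase. The scheduler needs to act only when a job is released, becomes eligible, or finishes, and when $U(t)$ reaches $\beta\Cc^t$.

\subsection{Initial Observations and Properties}

We begin with three simple lemmas. The first says that no idle time accumulates while a job is ready.

\begin{lemma}
    If $e_j\le t\le s_j$, then $I(t)=I(e_j)\le e_j$.
    \label{lem:noidle}
\end{lemma}

\begin{proof}
    All machines are busy throughout $[e_j,s_j)$, so $I$ is constant on $[e_j,s_j]$. Moreover, $I(e_j)=e_j-U(e_j)\le e_j$.
\end{proof}

The second lemma collects what we need to know about eligibility times.

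\begin{lemma}
    For every job $j$ and every $t\ge r_j$ we have the following:
    \begin{enumerate}
        \item $e_j\le r_j+\beta p_j$,
        \item $p_j/\alpha\le e_j+a_j\le\Cc^t/\alpha$,
        \item if $j$ is deferred, then $e_j\le\beta p_j$ and $e_j+a_j=p_j/\alpha$.
    \end{enumerate}
    \label{lem:eligible}
\end{lemma}

\begin{proof}
    Since $1+\beta=1/\alpha$, adding $a_j$ to \eqref{eq:eligible} gives $e_j+a_j=\max(r_j+a_j,\ p_j/\alpha)$. All three items follow from this identity, \eqref{eq:eligible}, and $p_j\le r_j+a_j\le\Cc^t$.
\end{proof}

The third lemma explains the two thresholds for switching modes. Jobs released in a planned phase have plenty of slack, and when a new greedy phase begins, so do all earlier jobs.

\begin{lemma}
    The phases have the following properties:
    \begin{enumerate}
        \item If a greedy phase ends at time $T$, then $U(T)=\beta\Cc^T$.
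        \item If $r_j$ lies in a planned phase, then $j$ is not deferred and $I(r_j)+a_j\le\alpha\Cc^{r_j}$.
        \item If a greedy phase begins at time $t_0$ and $r_j<t_0$, then $I(r_j)+a_j\le\alpha\Cc^{t_0}$.
    \end{enumerate}
    \label{lem:phases}
\end{lemma}

\begin{proof}
    For item 1, the switching rule gives $U(T)\ge\beta\Cc^T$. Just before $T$ we have $U(t)<\beta\Cc^t\le\beta\Cc^T$, so equality follows from the continuity of $U$.

    For item 2, we have $U(r_j)\ge\alpha\beta\Cc^{r_j}=(1-\alpha)\Cc^{r_j}$. Therefore
    \[
        I(r_j)+a_j=(r_j+a_j)-U(r_j)\le\Cc^{r_j}-(1-\alpha)\Cc^{r_j}=\alpha\Cc^{r_j}.
    \]
    Also $r_j\ge U(r_j)\ge(1-\alpha)(r_j+p_j)$. This rearranges to $r_j\ge\frac{1-\alpha}{\alpha}p_j=\beta p_j$, so $j$ is not deferred.

    For item 3, if $r_j$ lies in a planned phase, then the claim follows from item 2 and (P1). Otherwise $r_j$ lies in an earlier greedy phase, which ends at some time $T'\le t_0$. By item 1 and the switching rule at $t_0$,
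    \[
        \beta\Cc^{r_j}\le\beta\Cc^{T'}=U(T')\le U(t_0)<\alpha\beta\Cc^{t_0}.
    \]
    Hence $I(r_j)+a_j\le r_j+a_j\le\Cc^{r_j}<\alpha\Cc^{t_0}$.
\end{proof}

\subsection{Analysis}

The rest of this section proves our main result.

\begin{theorem}
    For every $m\ge1$, the scheduler $\D$ is $\rho$-competitive, where $\rho=\frac{3+\sqrt{17}}{4}$.
    \label{thm:main}
\end{theorem}

We say that job $j$ is \textit{on time} if $s_j+a_j\le\rho\,\Cc^{s_j}$. Since $\Cc^{s_j}\le\copt$, it suffices to show that every job is on time. We first dispose of the jobs for which this holds regardless of the order in which $\D$ chooses them.

\begin{lemma}
    Every job started in a greedy phase is on time.
    \label{lem:greedy}
\end{lemma}

\begin{proof}
    Let $j$ be such a job. By \cref{lem:noidle,lem:eligible}, and since $U(s_j)<\beta\Cc^{s_j}$,
    \[
        s_j+a_j=I(s_j)+a_j+U(s_j)\le(e_j+a_j)+U(s_j)<\Big(\frac1\alpha+\beta\Big)\Cc^{s_j}<\rho\,\Cc^{s_j}.
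        \qedhere
    \]
\end{proof}

\begin{lemma}
    Suppose that job $j$ is started in a planned phase that begins at time $T$, and that $j$ is not urgent at $T$. Then $j$ is on time.
    \label{lem:noturgent}
\end{lemma}

\begin{proof}
    If $r_j\le T$, then $j$ is pending and ready at $T$. By \cref{lem:noidle}, $I(s_j)+a_j=I(T)+a_j\le\alpha\Cc^T$. If $r_j>T$, then $r_j$ lies in the planned phase. By item 2 of \cref{lem:phases} and \cref{lem:noidle}, $I(s_j)+a_j=I(r_j)+a_j\le\alpha\Cc^{r_j}$. In both cases \eqref{eq:volume} gives
    \[
        s_j+a_j=I(s_j)+a_j+U(s_j)\le\alpha\Cc^{s_j}+\Cc^{s_j}=\rho\,\Cc^{s_j}.
        \qedhere
    \]
\end{proof}

It remains to consider the jobs in the queues. For the next three lemmas we fix a greedy phase $[t_0,T)$ that is followed by a planned phase, and we choose the unit of time so that $\Cc^T=1$. The terms pending, urgent, big and blocked all refer to $T$. By \cref{lem:phases},
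\begin{equation}
    U(T)=\beta,\qquad T=I(T)+\beta .
    \label{eq:switch}
\end{equation}
Every pending job $j$ is ready at $T$, so \cref{lem:noidle} gives
\begin{equation}
    I(T)=I(e_j)\le e_j .
    \label{eq:pending}
\end{equation}
Let $\sigma_j$ denote the start time of $j$ in $\OPT(T)$, so that $r_j\le\sigma_j\le1-a_j$. We say that $j$ \textit{precedes} $i$, and that $i$ \textit{follows} $j$, if $\OPT(T)$ runs both on the same machine and $\sigma_j<\sigma_i$. For a machine $M$ of $\D$, let $F_M\ge T$ be the earliest time, from $T$ on, by which $M$ has finished all jobs that it started before $T$.

Our strategy is to show that each machine can run its queue with a delay of at most $\alpha$ relative to $\OPT(T)$. The one exception is a queue that begins with a deferred job, since $\OPT(T)$ may start that job well before it is eligible. The next lemma shows that such a job is alone in its queue.

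\begin{lemma}
    Let $j$ be an urgent job.
    \begin{enumerate}
        \item If $j$ is not deferred, then $r_j\ge I(T)$, $r_j\ge t_0$, and $\Cc^{r_j}>\alpha$.
        \item If $j$ is deferred, then $j$ is big and no urgent job follows $j$.
    \end{enumerate}
    \label{lem:urgent}
\end{lemma}

\begin{proof}
    Suppose first that $e_j=r_j$. By \eqref{eq:pending}, $I(T)=I(r_j)\le r_j$. Urgency then gives $I(r_j)+a_j>\alpha\ge\alpha\Cc^{t_0}$, so $r_j\ge t_0$ by item 3 of \cref{lem:phases}. It also gives $\Cc^{r_j}\ge r_j+a_j\ge I(T)+a_j>\alpha$.

    Now suppose that $j$ is deferred. By \eqref{eq:pending} and \cref{lem:eligible},
    \[
        \alpha<I(T)+a_j\le e_j+a_j=\frac{p_j}{\alpha},
    \]
    so $p_j>\alpha^2>\frac12$. If $f$ follows $j$, then $a_f\le1-\sigma_f\le1-p_j$. Since $I(T)\le e_j\le\beta p_j$, we obtain
    \[
        I(T)+a_f\le1-(1-\beta)p_j<\frac{1+\beta}{2}=\frac1{2\alpha}<\alpha .
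    \]
    Thus $f$ is not urgent.
\end{proof}

The next lemma is the reason for the eligibility rule and for preferring short jobs. It says that a big job can get ahead of an urgent predecessor only if that predecessor has not yet been released, and that in this case the big job is short enough to do no harm.

\begin{lemma}
    Let $i$ be a big job with $s_i<T$, and let $j$ be an urgent job that precedes $i$. Then $r_j>s_i$ and $p_i<\alpha$.
    \label{lem:overtake}
\end{lemma}

\begin{proof}
    Since $j$ precedes $i$,
    \begin{equation}
        r_j+p_j\le\sigma_i\le1-a_i\le1-p_i .
        \label{eq:precede}
    \end{equation}
    In particular $p_j<\frac12<p_i$. By \cref{lem:urgent}, $j$ is not deferred, $r_j\ge t_0$, and $\Cc^{r_j}>\alpha$.

    Suppose for contradiction that $r_j\le s_i$, and let $c=\Cc^{s_i}$. Then $c>\alpha$, the time $s_i$ lies in the greedy phase $[t_0,T)$, and $j$ is ready when $\D$ chooses $i$. Because $j$ is shorter than $i$, the scheduler chose $i$ as the longest ready job $v$. By step 2(a), this means that
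    \begin{equation}
        p_i>\alpha c\qquad\text{and}\qquad s_i+p_j>\alpha c .
        \label{eq:longest}
    \end{equation}
    On the other hand, $I(s_i)\le r_j$ by \cref{lem:noidle}, and $U(s_i)<\beta c$. Together with \eqref{eq:precede} and $p_i>\alpha c$, this gives
    \[
        s_i+p_j<r_j+\beta c+p_j\le1-p_i+\beta c<1-\alpha c+\beta c=1-\frac c2<\alpha c,
    \]
    where the last inequality holds because $(\alpha+\frac12)c=c/\alpha>1$. This contradicts \eqref{eq:longest}, so $r_j>s_i$.

    Finally, \cref{lem:eligible} and \eqref{eq:precede} give
    \[
        \frac{p_i}{\alpha}\le e_i+a_i\le s_i+a_i<r_j+a_i\le1 .
        \qedhere
    \]
\end{proof}

Our last lemma shows that short jobs cannot keep a very long job waiting for too long. This is the reason for the exception in step 2(a).

\begin{lemma}
    Let $k$ be a pending job with $p_k>\alpha$, and let $M$ be a machine that is not blocked. Then $F_M+a_k\le\rho$.
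    \label{lem:room}
\end{lemma}

\begin{proof}
    By \cref{lem:eligible}, $e_k+a_k\le1/\alpha$. If $F_M=T$, then \eqref{eq:switch} and \eqref{eq:pending} give
    \[
        F_M+a_k\le e_k+\beta+a_k\le\frac1\alpha+\beta<\rho .
    \]
    Otherwise $F_M=s_i+p_i$ for a job $i$ with $s_i<T$, and $p_i\le\frac12$ because $M$ is not blocked. If $s_i<e_k$, then
    \[
        F_M+a_k<e_k+\frac12+a_k\le\frac1\alpha+\frac12=\rho .
    \]

    So assume that $s_i\ge e_k$, which means that $k$ is ready when $\D$ chooses $i$. Since $a_k\ge p_k>\alpha\ge\alpha\Cc^{t_0}$, item 3 of \cref{lem:phases} shows that $r_k\ge t_0$. Hence $s_i$ lies in the greedy phase. At that moment the longest ready job $v$ satisfies $p_v\ge p_k>\alpha\ge\alpha\Cc^{s_i}$, yet $\D$ starts the strictly shorter job $i$. By step 2(a), this happens only if $i=u$ and $s_i+p_i\le\alpha\Cc^{s_i}$. Therefore $F_M\le\alpha$, and $F_M+a_k\le\alpha+1=\rho$.
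\end{proof}

We can now put the pieces together.

\begin{theorem*}[Restatement of \cref{thm:main}]
    For every $m\ge1$, the scheduler $\D$ is $\rho$-competitive, where $\rho=\frac{3+\sqrt{17}}{4}$.
\end{theorem*}

\begin{proof}
    By \cref{lem:greedy,lem:noturgent}, we only need to consider a job that is started in a planned phase and was urgent at the time $T$ when that phase began. We use the normalization and notation introduced above. Since $\Cc^t\ge1$ for $t\ge T$, it suffices to show that the job is delivered by time $\rho$.

    Let $M$ be the machine whose queue received the job at time $T$, and let $j_1,\dots,j_n$ be this queue. From time $F_M$ on, as long as the phase lasts and the queue is nonempty, $M$ runs jobs from its queue in order and without gaps. Other machines can only remove jobs from this queue by starting them. Hence, if $j_h$ is started during this phase, on any machine, then
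    \[
        s_{j_h}\le F_M+\sum_{g<h}p_{j_g}\le F_M+\sigma_{j_h}-\sigma_{j_1}.
    \]
    The second inequality holds because $\OPT(T)$ runs $j_1,\dots,j_n$ in this order on one machine. Write $j=j_1$, and recall that $\sigma_{j_h}+a_{j_h}\le1$. It is therefore enough to prove one of the following two statements:
    \begin{enumerate}
        \item[(A)] $F_M\le\sigma_j+\alpha$,
        \item[(B)] $n=1$ and $F_M+a_j\le\rho$.
    \end{enumerate}
    We distinguish two cases.

    \paragraph{Case 1 ($M$ is not blocked):}

    Any job still running on $M$ at time $T$ has processing time at most $\frac12$. By \eqref{eq:switch},
    \[
        F_M\le T+\frac12=I(T)+\alpha .
    \]
    If $j$ is not deferred, then $I(T)\le r_j\le\sigma_j$ by \cref{lem:urgent}, and (A) holds.

    If $j$ is deferred, then $n=1$ by \cref{lem:urgent}. When $p_j>\alpha$, statement (B) follows from \cref{lem:room}. When $p_j\le\alpha$, it follows from \eqref{eq:pending} and \cref{lem:eligible}, since
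    \[
        F_M+a_j\le\alpha+e_j+a_j=\alpha+\frac{p_j}{\alpha}\le\rho .
    \]

    \paragraph{Case 2 ($M$ is blocked by a job $i$):}

    Here $F_M=s_i+p_i$. By the choice of the pairing, $\OPT(T)$ runs $i$ and $j$ on the same machine, and $j\ne i$ because $j$ is pending. If $j$ precedes $i$, then \cref{lem:overtake} gives
    \[
        F_M=s_i+p_i<r_j+\alpha\le\sigma_j+\alpha .
    \]
    Otherwise $j$ follows $i$, so $\sigma_j\ge r_i+p_i$. By \cref{lem:noidle,lem:eligible}, and since $p_i\le1$,
    \[
        s_i=I(s_i)+U(s_i)\le e_i+U(T)\le r_i+2\beta .
    \]
    Hence $F_M\le r_i+p_i+2\beta<\sigma_j+\alpha$. In both situations (A) holds.

    \medskip

    Thus every job is on time, and the value of the schedule is at most $\rho\,\copt$.
\end{proof}

\section{Running time and tightness}
\label{sec:further}

Computing $\OPT(t)$ exactly is NP-hard. To avoid this, we use the approximation scheme of Hall and Shmoys~\cite{HS89} (see also~\cite{Mastrolilli03}). For every fixed $\delta>0$, it takes an offline instance of $P\,|\,r_j,q_j\,|\,C_{\max}$ and returns in polynomial time a schedule whose value is at most $1+\delta$ times the optimum.

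\begin{theorem}
    For every fixed $\varepsilon>0$, there is a deterministic polynomial-time online algorithm that is $(\rho+\varepsilon)$-competitive for every $m\ge1$.
\end{theorem}

\begin{proof}
    At each release time, run the approximation scheme with $\delta=\varepsilon/\rho$ on the jobs released so far. Run $\D$ with $\OPT(t)$ replaced by the most recent of these schedules, and with $\Cc^t$ replaced by the largest of their values so far. Properties (P1) and (P2) still hold. The proof of \cref{thm:main} therefore shows that every job is delivered by $\rho$ times the final value of $\Cc^t$. This final value is at most $1+\delta$ times the true optimum, which gives the ratio $\rho+\varepsilon$.

    For the running time, note that the number of releases, eligibility times, job completions and mode switches is linear in the number of jobs. Every start time is an eligibility time plus a sum of processing times, and $U$ is piecewise linear. Thus, for rational input, all event times are numbers in $\mathbb{Q}(\sqrt{17})$ of polynomial size.
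\end{proof}

Finally, we show that improving on $\rho$ would require a different algorithm.

\begin{theorem}
    For every $m\ge1$, the competitive ratio of $\D$ is exactly $\rho$.
\end{theorem}

\begin{proof}
    The upper bound is \cref{thm:main}. For the lower bound, let $0<\delta<1$ and consider the instance consisting of
    \begin{itemize}
        \item $m$ jobs with $(r,p,q)=(0,1,0)$,
        \item one job with $(r,p,q)=(\beta+\delta,\delta,1)$.
    \end{itemize}
    The unit jobs become eligible at time $\beta$, and $\D$ starts all of them at that time. The last job cannot start before $1+\beta$, so it is delivered after time $2+\beta$. An offline schedule can instead run the last job upon its release and start all unit jobs at time $\beta+2\delta$, for a value of $1+\beta+2\delta$. As $\delta\to0$, the resulting lower bound on the ratio tends to
    \[
        \frac{2+\beta}{1+\beta}=1+\alpha=\rho .
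        \qedhere
    \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHV00}
M.~van den Akker, H.~Hoogeveen, and N.~Vakhania.
Restarts can help in the on-line minimization of the maximum delivery time on a single machine.
\textit{Journal of Scheduling}, 3, 2000.

\bibitem{CV97}
B.~Chen and A.~P.~A. Vestjens.
Scheduling on identical machines: How good is LPT in an on-line setting?
\textit{Operations Research Letters}, 21, 1997.

\bibitem{HS89}
L.~A. Hall and D.~B. Shmoys.
Approximation schemes for constrained scheduling problems.
In \textit{Proceedings of the 30th Symposium on Foundations of Computer Science (FOCS)}, 1989.

\bibitem{HV00}
J.~A. Hoogeveen and A.~P.~A. Vestjens.
A best possible deterministic on-line algorithm for minimizing maximum delivery time on a single machine.
\textit{SIAM Journal on Discrete Mathematics}, 13, 2000.

\bibitem{HKTWZ18}
Z.~Huang, N.~Kang, Z.~G. Tang, X.~Wu, and Y.~Zhang.
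Online makespan minimization: The power of restart.
In \textit{APPROX/RANDOM}, 2018. arXiv:1806.02207.

\bibitem{JP26}
J.~Jeang and V.~Podolskii.
Tight bounds for online scheduling in the One-Fast-Many-Slow machines setting.
arXiv:2602.22108, 2026.

\bibitem{LL15}
P.~Liu and X.~Lu.
Online scheduling on two parallel machines with release dates and delivery times.
\textit{Journal of Combinatorial Optimization}, 30, 2015.

\bibitem{Mastrolilli03}
M.~Mastrolilli.
Efficient approximation schemes for scheduling problems with release dates and delivery times.
\textit{Journal of Scheduling}, 6, 2003.

\bibitem{NS01}
J.~Noga and S.~S. Seiden.
An optimal online algorithm for scheduling two machines with release times.
\textit{Theoretical Computer Science}, 268, 2001.

\bibitem{Potts80}
C.~N. Potts.
Analysis of a heuristic for one machine sequencing with release dates and delivery times.
\textit{Operations Research}, 28, 1980.

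\bibitem{Seiden99}
S.~S. Seiden.
Randomized online scheduling with delivery times.
\textit{Journal of Combinatorial Optimization}, 3, 1999.

\bibitem{SW25}
N.~S. Sheffield and A.~Westover.
When to give up on a parallel implementation.
In \textit{Innovations in Theoretical Computer Science (ITCS)}, 2025.

\bibitem{SWW95}
D.~B. Shmoys, J.~Wein, and D.~P. Williamson.
Scheduling parallel machines on-line.
\textit{SIAM Journal on Computing}, 24, 1995.

\bibitem{Vestjens97}
A.~P.~A. Vestjens.
\textit{On-line Machine Scheduling}.
PhD thesis, Eindhoven University of Technology, 1997.

\bibitem{WYZ23}
Z.~Wang, Z.~Ying, and Y.~Zhang.
Online makespan minimization: Beat LPT by dynamic locking.
arXiv:2311.11195, 2023.

\bibitem{Woeginger94}
G.~J. Woeginger.
Heuristics for parallel machine scheduling with delivery times.
\textit{Acta Informatica}, 31, 1994.

\end{thebibliography}

\end{document}
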